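\documentclass[a4paper, 12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[left=2.25cm,right=2.25cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}{Remark}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{A short proof of the sharp\\ ``magnetic'' 1D embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $A\in L_1(0,2\pi)$ be real-valued. This note concerns the ``magnetic'' embedding constant
\begin{equation}\label{mu}
\mu_q(A)=\inf_u\frac{\Vert u'+iAu\Vert_{L_2}}{\Vert u\Vert_{L_q}},
\end{equation}
where $u\not\equiv0$ runs over complex-valued, absolutely continuous, $2\pi$-periodic functions.

Choose $\alpha\in[-\frac12,\frac12]$ that differs from the mean value of $A$ by an integer. Multiplying $u$ by
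$\exp\big(i\int_0^x(A-\alpha)\,dt\big)$ preserves periodicity and gives $\mu_q(A)=\mu_q(\alpha)$. So we take $A\equiv\alpha$ and $|\alpha|\le\frac12$ throughout.

Write $\av{f}=\frac1{2\pi}\int_0^{2\pi}f\,dx$. By Parseval's identity,
\begin{equation}\label{pars}
\av{|u'+i\alpha u|^2}=\sum_{n\in\mathbb Z}(n+\alpha)^2|\widehat u_n|^2\ge\alpha^2\av{|u|^2},
\end{equation}
and for $|\alpha|<\frac12$ equality holds only if $u$ is constant. Together with H\"older's inequality, this settles the case $q\le2$: constants are optimal, and $\mu_q(\alpha)=(2\pi)^{\frac12-\frac1q}|\alpha|$. Nazarov and Scheglova \cite{NS} proved that for $2<q<\infty$ constants remain optimal if and only if $(q+2)\alpha^2\le1$. We give a short self-contained proof of their result, including the uniqueness of the constant minimizer up to a factor.

\begin{rem}
The case $q=\infty$ is treated in \cite{GO} and \cite{ILLZ}. The history of related problems can be found in the survey \cite{NS2}.
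\end{rem}

From now on $2<q<\infty$. By homogeneity, $\mu_q(\alpha)=(2\pi)^{\frac12-\frac1q}\sqrt\lambda$, where
\begin{equation}\label{prob}
\lambda=\inf\big\{\av{|u'+i\alpha u|^2}\ :\ \av{|u|^q}=1\big\}.
\end{equation}
The choice $u\equiv1$ gives $\lambda\le\alpha^2$, and the question is when $\lambda=\alpha^2$.\medskip

The proof in \cite{NS} works in the phase plane of $r=|u|$ and rests on the monotonicity of a singular integral with respect to a parameter. A shorter proof, which also allows a term $m\av{|u|^2}$ in the functional, is due to Dolbeault, Esteban, Laptev and Loss \cite{DELL}. They show that a minimizer has no zeros, eliminate its phase, and combine two sharp nonlinear inequalities,
$$
(q-2)\av{r'^2}+\av{r^2}\ge\av{r^q}^{\frac2q}
\qquad\mbox{and}\qquad
4\av{r'^2}+\av{r^{-2}}^{-1}\ge\av{r^2}.
$$
The second one comes from \cite{EHL}, and both are derived in \cite[Appendix A]{DELL} by means of a parabolic flow. For a related inequality with $q=4$ see \cite[Appendix B]{CGL}.

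Our proof uses none of these steps. We work with $\rho=|u|^2$ instead of $|u|$, so the phase never appears and zeros of $u$ do no harm. For a minimizer, $\rho$ solves a non-singular equation in which $\alpha$ enters only through the coefficient $(q+2)\lambda$. The inequalities of Wirtinger and Young then show that $\rho$ is constant unless this coefficient exceeds $1$.

The tools are classical. The equation for $\rho$ is an integrated form of Appell's equation for products of solutions of a linear second order ODE \cite{Ap}, and passing to $|u|^2$ is customary for the cubic Schr\"odinger equation, see e.g. \cite{Sa}. Testing an equation with the second derivative of the solution is a standard way to prove rigidity, cf. \cite{BV}. A counterpart of our Lemma \ref{lem} for the exponential nonlinearity is contained in \cite{RT}. What we add is the observation that these tools, applied to $\rho$, give the exact threshold at once.

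\section{Constancy and non-constancy of minimizers in (\ref{prob})}

The infimum in (\ref{prob}) is attained. Indeed, a minimizing sequence is bounded in $L_2$ because $q>2$, and hence in $W^1_2$. A subsequence converges uniformly and weakly in $W_2^1$, and by lower semicontinuity its limit is a minimizer.

Any minimizer $u$ is a weak periodic solution of the Euler--Lagrange equation
$$
-\Big(\frac d{dx}+i\alpha\Big)^2u=\lambda|u|^{q-2}u;
$$
testing with $u$ shows that the multiplier is indeed the number $\lambda$ from (\ref{prob}). Put
$$
v=e^{i\alpha x}u,\qquad \rho=|v|^2=|u|^2,\qquad p=\frac q2>1.
$$
Then $v''=-\lambda\rho^{p-1}v$ on $\mathbb R$. The right-hand side is continuous, so $v$ and $\rho$ are of class $C^2$, and the energy $E=|v'|^2+\frac\lambda p\rho^p$ is constant. Consequently,
$$
\rho''=2|v'|^2+2\,{\rm Re}\,(\overline v v'')=2|v'|^2-2\lambda\rho^p=2E-\frac{(q+2)\lambda}p\,\rho^p.
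$$
The function $\rho$ is $2\pi$-periodic, so $\av{\rho''}=0$, while $\av{\rho^p}=1$ by the constraint. This determines $E$, and the equation becomes
\begin{equation}\label{ode}
\rho''=\frac kp\,(1-\rho^p)
\end{equation}
with $k=(q+2)\lambda$.

\begin{theorem}\label{T1}
If $(q+2)\alpha^2>1$, then $\mu_q(\alpha)<(2\pi)^{\frac12-\frac1q}|\alpha|$, and no minimizer in (\ref{prob}) has constant modulus.
\end{theorem}

\noindent{\bf Proof.} As in \cite{NS} and \cite{DELL}, we perturb the constant by the first harmonic. The function $w=1+\varepsilon(\cos x-2i\alpha\sin x)$ satisfies
\begin{align*}
w'+i\alpha w&=i\alpha(1-\varepsilon\cos x)-\varepsilon(1-2\alpha^2)\sin x,\\
|w|^2&=1+2\varepsilon\cos x+\varepsilon^2(\cos^2x+4\alpha^2\sin^2x).
\end{align*}
Hence, as $\varepsilon\to0$,
$$
\lambda\le\frac{\av{|w'+i\alpha w|^2}}{\av{|w|^q}^{2/q}}
=\frac{\alpha^2+\frac{\varepsilon^2}2(1-3\alpha^2+4\alpha^4)}{1+\frac{\varepsilon^2}2(q-1+4\alpha^2)+O(\varepsilon^3)}
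=\alpha^2+\frac{\varepsilon^2}2\big(1-(q+2)\alpha^2\big)+O(\varepsilon^3).
$$
Thus $\lambda<\alpha^2$. By (\ref{pars}), a function with $|u|\equiv1$ cannot attain this value.\hfill$\blacksquare$

\begin{theorem}\label{T2}
If $(q+2)\alpha^2\le1$, then $\mu_q(\alpha)=(2\pi)^{\frac12-\frac1q}|\alpha|$, and every minimizer in (\ref{prob}) is constant.
\end{theorem}

\noindent{\bf Proof.} We use the following fact, whose proof is given in Section 3.

\begin{lemma}\label{lem}
Let $p>1$ and $k\in\mathbb R$. If (\ref{ode}) has a non-constant $2\pi$-periodic solution $\rho\ge0$ of class $C^2$, then $k>1$.
\end{lemma}

Let $u$ be a minimizer. Then $\rho=|u|^2$ solves (\ref{ode}) with $k=(q+2)\lambda\le(q+2)\alpha^2\le1$. By the lemma $\rho$ is constant, and the constraint gives $\rho\equiv1$. Now (\ref{pars}) reads $\lambda\ge\alpha^2$. So $\lambda=\alpha^2$, and (\ref{pars}) is an equality. Since $\alpha^2\le\frac1{q+2}<\frac14$, the function $u$ is constant.\hfill$\blacksquare$

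\begin{rem}
Minimality is used through the bound $\lambda\le\alpha^2$. This is why we need no description of the other stationary points, which the phase plane analysis in \cite{NS} supplies as a by-product.
\end{rem}

\section{Proof of Lemma \ref{lem}}

Since $p>1$, the right-hand side of (\ref{ode}) is of class $C^1$, and $\rho'''=-k\rho^{p-1}\rho'$. The periodic function $\rho'$ has zero mean, so Parseval's identity gives Wirtinger's inequality $\av{\rho'^2}\le\av{\rho''^2}$. Integrating by parts, we get
\begin{equation}\label{wirt}
0<\av{\rho'^2}\le\av{\rho''^2}=-\av{\rho'\rho'''}=k\av{\rho^{p-1}\rho'^2}.
\end{equation}
In particular, $k>0$.

Next, multiply (\ref{ode}) by $\rho'^2$ and average. The left-hand side $\rho''\rho'^2=\frac13(\rho'^3)'$ has zero mean, and therefore
$$
\av{\rho^p\rho'^2}=\av{\rho'^2}.
$$

Finally, Young's inequality $\rho^{p-1}\le\frac{p-1}p\,\rho^p+\frac1p$ is strict wherever $\rho\ne1$. As $\rho$ is not constant, there is an interval on which $\rho'\ne0$ and $\rho\ne1$. Hence
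\begin{equation}\label{young}
\av{\rho^{p-1}\rho'^2}<\frac{p-1}p\av{\rho^p\rho'^2}+\frac1p\av{\rho'^2}=\av{\rho'^2}.
\end{equation}
Inequalities (\ref{wirt}) and (\ref{young}) together give $k>1$.\hfill$\blacksquare$

\end{document}
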